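# Exact Curie Constants of Randomly Depleted Heisenberg Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature susceptibility of the spin-½ Heisenberg ladder with vacancies is derived from the microscopic Hamiltonian, at arbitrary concentration and with the thermodynamic limit taken first. For independent vacancies in zero field, the nonzero spins of the fragments obey an exact geometric law. This gives the Curie constant in closed form, and we bound the finite-temperature correction. In a freely rotating staggered molecular field of any strength, we prove that $\chi=\sigma^2/12T+O(1)$, where $\sigma^2$ is the variance per site of the sublattice imbalance. This law also holds for infinite connected ladders, random-sign chains and bipartite lattices in any dimension. The Curie constant is unchanged if the field vanishes with $T$ as $2T\ln(1/T)$.

*Keywords:* spin ladder, site dilution, Curie law, Lee–Yang theorem

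---

The two-leg Heisenberg ladder is a standard example of a gapped spin liquid [1]. Its Hamiltonian is

$$
\mathcal H=J_\parallel\sum_{i}\sum_{\mu=1,2}\mathbf S_{i,\mu}\cdot\mathbf S_{i+1,\mu}+J_\perp\sum_i\mathbf S_{i,1}\cdot\mathbf S_{i,2},\tag{1}
$$

with $S=\frac12$ and arbitrary $J_\parallel,J_\perp>0$. A nonmagnetic impurity deletes one spin and its bonds. We write $z$ for the vacancy concentration, $N$ for the number of lattice sites and $\chi$ for the susceptibility per lattice site, and set $k_{\rm B}=g\mu_{\rm B}=1$.

Sigrist and Furusaki [2] argued that the moments released by dilute vacancies lock into growing clusters, so that $T\chi\to z/12$. For independent vacancies, which cut the ladder into fragments, they estimated $T\chi\to(z/12)(1+\sqrt{\pi z/2})$. Renormalization-group [3,4] and Monte Carlo [5] studies support this picture, although the ground state of the effective random-sign chain is still debated [6,7]. The closest analytic refinement is due to Lavarélo, Roux and Laflorencie [8]. They obtained doping corrections to the zero-temperature result on bipartite lattices and the exact size distribution of the fragments. To our knowledge, neither the exact Curie constant at finite $z$ nor a proof of the law for an infinite connected system has been given.

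In this letter we obtain the first, eq. (17). We obtain the second, eq. (5), in the presence of an arbitrarily weak molecular field from neighboring ladders. No effective impurity model or scaling assumption is used. We do not settle the infinite connected ladder in strictly zero field.

We begin with notation that covers all the systems considered. Each spin carries a sublattice sign $\epsilon_i=\pm1$. Bonds between opposite signs are antiferromagnetic, and bonds between equal signs, if any, are ferromagnetic. Up to a constant,

$$
\mathcal H=-\sum_e|J_e|\,\Pi_e ,\qquad Q=\sum_i\epsilon_i ,\tag{2}
$$

where $\Pi_e$ projects on the singlet of an antiferromagnetic bond or the triplet of a ferromagnetic one. Let $J$ bound the sum of the $|J_e|$ at any site. By the Lieb–Mattis theorem [9], the ground space of a finite connected antiferromagnet is a single multiplet of spin $|Q|/2$. This fixes the Curie constant if $T\to0$ is taken at fixed $N$. The difficulty lies in estimates that are uniform in $N$.

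Let us first treat the ladder in a molecular field. The field has strength $h>0$ and couples to $\mathbf L=\sum_i\epsilon_i\mathbf S_i$. Its direction $\mathbf n$ is integrated over, so that rotational symmetry is retained:

$$
\mathcal Z(B)=\int\frac{d\mathbf n}{4\pi}\,{\rm Tr}\,e^{-(\mathcal H-h\,\mathbf n\cdot\mathbf L-BS^z_{\rm tot})/T},\qquad
\chi=\frac TN\,\overline{\partial_B^2\ln\mathcal Z}\,\Big|_{B=0}.\tag{3}
$$

The bar denotes the disorder average. Equation (3) is the linear response of an ordered grain, with $B\to0$ taken at fixed $N$. A classical Curie term is known for one or a few vacancies in an ordered host [10]. Here the vacancies have finite density.

Put $\mathcal H_h=\mathcal H-hL^z$, with thermal average $\langle\cdot\rangle$ and Duhamel product $(A,A')=T\int_0^{1/T}d\tau\,\langle A(\tau)A'\rangle$. Averaging over $\mathbf n$ gives

$$
T\chi=\frac1{3N}\,\overline{\langle(S^z_{\rm tot})^2\rangle+2(S^x_{\rm tot},S^x_{\rm tot})}.\tag{4}
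$$

We need two properties of the disorder, both verified below.

(a) Its law is invariant, up to relabeling sites, under reversal of all $\epsilon_i$.

(b) If a function changes by at most $\ell$ when one site is altered, its variance is at most $KN\ell^2$, with $K$ independent of $N$. Altering a site means changing its occupation, its sign or its bonds.

The first result is as follows. *Let $\sigma_N^2=\overline{Q^2}/N$ and $t=e^{-h/T}\le1/10$. Then, for every $N$,*

$$
\left|T\chi-\frac{\sigma_N^2}{12}\right|\le\frac{T}{3h}+\frac t2+\frac{\delta(\sigma_N+\delta)}3,\qquad
\delta=2\sqrt K\Big(1+\frac{20J}{T}\Big)t .\tag{5}
$$

Write $\sigma^2=\lim_{N\to\infty}\sigma_N^2$. At fixed $h$, taking $N\to\infty$ and then $T\to0$ gives $\chi=\sigma^2/12T+O(1)$. Moreover, $T\chi\to\sigma^2/12$ whenever $h\ge2T\ln(J/T)$. The field may therefore vanish with the temperature.

To prove eq. (5), we start with the transverse term. Rotate the spins with $\epsilon_i=-1$ by $\pi$ about the $z$ axis. Then $-\mathcal H_h$ has nonnegative off-diagonal elements and each $\epsilon_iS_i^x$ has nonnegative elements. Hence $\epsilon_i\epsilon_j(S_i^x,S_j^x)\ge0$, and

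$$
0\le(S^x_{\rm tot},S^x_{\rm tot})\le(L^x,L^x)=\frac Th\langle L^z\rangle\le\frac{NT}{2h}.\tag{6}
$$

The equality holds because the partition function depends only on the length of the staggered field.

For the longitudinal term, write

$$
S^z_{\rm tot}=\frac Q2-Y,\qquad Y=\sum_i\epsilon_i\nu_i,\qquad \nu_i=\tfrac12-\epsilon_iS_i^z\in\{0,1\}.
$$

The integer $Y$ commutes with $\mathcal H_h$. It is known that $\mathcal H_h$ has a gap of order $h$ [11,12]. This is not enough here: a thermal state has an extensive number of excitations, whereas $Y$ must be controlled on the scale $\sqrt N$.

We use the Lee–Yang theory of Asano, Suzuki and Fisher [13], in the form given as Facts 1 and 3 of ref. [11]. Rotate the spins with $\epsilon_i=-1$ by $\pi$ about the $x$ axis, and label basis states by $X=\{i:\nu_i=1\}$. Call an operator $A$ Lee–Yang if $\sum A_{XX'}x^Xy^{X'}\ne0$ whenever all $|x_i|,|y_i|<1$, where $x^X=\prod_{i\in X}x_i$. The two facts are these:

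- For every Hamiltonian (2) and every $s\ge0$, the operator $e^{-s\mathcal H}$ is Lee–Yang.
- If $A_1,\dots,A_M$ are Lee–Yang and $D=\prod_id_i^{\nu_i}$ with $0<|d_i|<1$, then ${\rm Tr}(A_1D\cdots A_MD)\neq0$.

The first fact includes $1+a\Pi_e$ for every $a\ge0$, since this is the Gibbs operator of a single bond. The Trotter formula and Hurwitz's theorem then give

$$
{\rm Tr}\Big[(1+a\Pi_e)\exp\Big(-\mathcal H/T-\sum_ib_i\nu_i\Big)\Big]\ne0\qquad(a\ge0,\ {\rm Re}\,b_i>0).\tag{7}
$$

The Trotter limit cannot vanish identically, because it is positive for real $b_i$. We choose $b_i=h/T-\epsilon_i\ln\zeta$, which is allowed on the annulus $t<|\zeta|<1/t$.

With $a=0$, eq. (7) shows that $W(\zeta)=\langle\zeta^Y\rangle$ has no zeros in this annulus. It is a Laurent polynomial with at most $N$ nonzero roots $\zeta_k$. Therefore

$$
\langle Y^2\rangle-\langle Y\rangle^2=-\sum_k\frac{\zeta_k}{(1-\zeta_k)^2}\le\frac{Nt}{(1-t)^2}.\tag{8}
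$$

It remains to bound the sample-to-sample fluctuation of $\langle Y\rangle$, and for this we use all $a>0$. By eq. (7), the analytic function

$$
R(\zeta)=\langle\Pi_e\zeta^Y\rangle/W(\zeta)
$$

takes no negative real value on the annulus. Also $0<R(1)\le1$, so the open mapping theorem shows that $R$ never vanishes there. The principal root $g=\sqrt R=\sum_kc_k\zeta^k$ thus has positive real part, and its coefficients are real.

Positivity of ${\rm Re}\,g$ on the circle $|\zeta|=\varrho$ implies $|c_k\varrho^k+c_{-k}\varrho^{-k}|\le2c_0$ for $k\ge1$. Let $\varrho$ tend to $t$ and to $1/t$. Adding and subtracting the two expressions gives

$$
|c_k\pm c_{-k}|\le\frac{4c_0t^k}{1-t^2}.
$$

For $t\le1/10$, summation yields $g(1)\ge c_0/2$ and $|g'(1)|\le5c_0t$. Thus $|R'(1)|=2g(1)|g'(1)|\le20t$. Since $Y$ is conserved,

$$
\left|\frac{\partial\langle Y\rangle}{\partial|J_e|}\right|=\frac{|R'(1)|}{T}\le\frac{20t}{T}.\tag{9}
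$$

This bound is independent of the size of the system and of all the couplings.

We can now remove a spin by switching off its bonds. This changes $\langle Y\rangle$ by at most $20Jt/T$, and the isolated spin itself contributes at most $t$. Any alteration of a site consists of at most one removal and one insertion, so (b) applies with $\ell=2(1+20J/T)t$. Reversing all signs reverses $\langle Y\rangle$, so its disorder average vanishes by (a). Consequently

$$
\overline{\langle Y\rangle^2}\le N\delta^2,\qquad \big|\overline{Q\langle Y\rangle}\big|\le N\sigma_N\delta .\tag{10}
$$

Inserting eqs. (6), (8) and (10) into eq. (4) proves eq. (5).

Next we check (a) and (b) and evaluate $\sigma^2$. Consider independent vacancies on any bipartite lattice with a symmetry exchanging the sublattices. That symmetry gives (a), the Efron–Stein inequality gives (b), and $\sigma^2=z(1-z)$. The Curie constant is $z(1-z)/12$, whether or not the spins percolate.

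For a connected ladder, label a full rung by $0$ and a singly occupied rung by the sign $\pm$ of its remaining spin. The ladder is connected exactly when it has no empty rung and no adjacent pair $++$ or $--$. Give each allowed configuration a weight $u$ per vacancy. In the bulk this defines a stationary three-state Markov chain, and exchanging the legs gives (a).

Every state is followed by $0$ with positive probability. Two continuations of different states can therefore be coupled to agree after a geometrically distributed number of steps. If the rungs are revealed one at a time, the martingale increments of the function in (b) are $O(\ell)$, which proves (b).

With an additional weight $e^{i\theta Q}$, the leading eigenvalue $\Lambda$ of the transfer matrix satisfies

$$
(\Lambda+u)\big[\Lambda^2-(1+u)\Lambda-u\big]=-2u\Lambda(1-\cos\theta).
$$

At $\theta=0$ we have $u=\Lambda(\Lambda-1)/(\Lambda+1)$, and differentiation gives

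$$
2z=u\,\partial_u\ln\Lambda=\frac{\Lambda^2-1}{\Lambda^2+2\Lambda-1},\qquad
2\sigma^2=-\partial_\theta^2\ln\Lambda=\frac{2z}{\Lambda}.
$$

Eliminating $\Lambda$, we find the Curie constant of the infinite connected ladder for any $h>0$:

$$
\lim_{T\to0}T\chi=\frac{z}{12}\,\frac{1-2z}{2z+\sqrt{4z^2+(1-2z)^2}},\qquad 0<z<\tfrac12 .\tag{11}
$$

It reduces to $z/12$ for small $z$ and vanishes as $z\to\frac12$, where a single chain remains.

The same coupling argument applies to a chain with independent bounded couplings, a fraction $0<q<1$ of which are ferromagnetic. There $\overline{\epsilon_i\epsilon_j}=(2q-1)^{|i-j|}$, so eq. (5) gives the constant $q/[12(1-q)]$. This is the value predicted in zero field in ref. [3].

We now set $h=0$ and return to the ladder with independent vacancies, $0<z<1$. Put

$$
p=1-z,\qquad w=z(1-z),\qquad r=\sqrt{\frac{(1+w)(1-p^3)}{(1-w)(1+2p+p^3)}} .\tag{12}
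$$

A fragment of $n$ spins covers at least $n/2$ nonempty rungs, so the density of such fragments is at most $(1-z^2)^{n/2}$. In the thermodynamic limit, $T\chi$ is a sum over fragments that converges uniformly in $T$. Let $\rho_Q$ be the number of fragments per rung with imbalance $Q$. The Lieb–Mattis theorem gives

$$
C_0\equiv\lim_{T\to0}\lim_{N\to\infty}T\chi=\frac1{24}\sum_Q\rho_Q\,(Q^2+2|Q|).\tag{13}
$$

We compute $\rho_Q$ directly, retaining all correlations between the length, the ends and the imbalance of a fragment.

A fragment is a word in $0,+,-$ without $++$ or $--$. Its letters have weights $\mathsf D={\rm diag}(p^2,we^{i\theta},we^{-i\theta})$, and the allowed neighbors are described by $\mathsf A=\mathbf 1\mathbf 1^{\mathsf T}-{\rm diag}(0,1,1)$. An end letter $0$ must border an empty rung. An end letter $\pm$ may also border the same letter. The end weights are therefore $\mathbf b=(z^2,z,z)^{\mathsf T}$, and

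$$
\sum_Q\rho_Qe^{iQ\theta}=\mathbf b^{\mathsf T}(\mathsf D^{-1}-\mathsf A)^{-1}\mathbf b
=\sum_ab_a^2d_a+\frac{(\sum_ab_ad_a)^2}{v}.\tag{14}
$$

Here $d_0=p^2$, $d_\pm=we^{\pm i\theta}/(1+we^{\pm i\theta})$ and

$$
v=1-\sum_ad_a=\frac{1-w^2}{1+2w\cos\theta+w^2}-p^2 .
$$

We have $\sum_ab_ad_a=z(1-p^3-v)$ and $\sum_ab_a^2d_a={\rm const}-z^2v$. The terms linear in $v$ cancel, leaving

$$
\sum_Q\rho_Qe^{iQ\theta}={\rm const}+\frac{z^2(1-p^3)^2(1-w^2)}{p^2E(\theta)},\tag{15}
$$

where $E(\theta)=1-w^2-p^2(1+2w\cos\theta+w^2)$. Its extreme values are

$$
E(0)=z(1+w)(1-p^3),\qquad E(\pi)=z(1-w)(1+2p+p^3),
$$

so that $r^2=E(0)/E(\pi)$. The function $1/E$ is a multiple of the Poisson kernel. Its Fourier coefficients give the geometric law

$$
\rho_Q=\rho_*\lambda^{|Q|}\quad(Q\ne0),\qquad
\lambda=\frac{1-r}{1+r},\qquad \rho_*=\frac{z(1-p^3)(1-w)\,r}{p^2}.\tag{16}
$$

Using $\lambda/(1-\lambda)^2=p^2w/E(0)$, we obtain

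$$
\sum_QQ^2\rho_Q=\frac{2w(1-w)}{1+w},\qquad \sum_Q|Q|\rho_Q=r\sum_QQ^2\rho_Q .
$$

This proves the second result. *For all $0<z<1$ and all $J_\parallel,J_\perp>0$, the zero-field Curie constant is*

$$
C_0=\frac{w(1-w)}{12(1+w)}\,(1+2r).\tag{17}
$$

For dilute vacancies,

$$
C_0=\frac z{12}\Big[1+\sqrt{3z}-3z-\frac{15\sqrt3}{8}z^{3/2}+O(z^2)\Big].\tag{18}
$$

The coefficient $\sqrt{\pi/2}$ of ref. [2] is thus replaced by $\sqrt3$. The higher terms matter at experimental concentrations: at $z=0.05$, eq. (17) gives $12C_0/z\approx1.22$, whereas $1+\sqrt{3z}\approx1.39$.

As a check in the opposite limit, eq. (17) gives $C_0=\frac14(p-3p^2+6p^3)+O(p^4)$. This agrees with a direct count of isolated spins, of density $p(1-p)^3$, and three-spin clusters, of density $3p^3+O(p^4)$. Equation (16) also fixes the residual entropy per site,

$$
s_0=\rho_*\sum_{m\ge1}\lambda^m\ln(m+1).
$$

Finally we bound the approach to these limits. *For sufficiently small $T$,*

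$$
|T\chi-C_0|+|s(T)-s_0|\le\exp\Big[-c\,\frac{\ln(J/T)}{\ln\ln(J/T)}\Big],\tag{19}
$$

*where $c>0$ depends on $z$ and $J_\perp/J_\parallel$.* In particular, neither quantity has a correction that decays as a power of $1/\ln(J/T)$.

The proof requires a lower bound on the gap $\Delta$ above the ground multiplet of an arbitrary fragment with $n\ge2$ spins. Work in the sector with $k=\lfloor n/2\rfloor$ down spins, which contains one state of every multiplet. Now let $X$ denote the set of down spins. After the $z$-axis rotation used for eq. (6), the normalized ground state has amplitudes $\psi(X)>0$.

We claim that $\sum_X\psi(X)x^X$ is stable, meaning nonzero whenever all ${\rm Im}\,x_i>0$. The use of stability for exchange dynamics goes back to ref. [14] and was applied to the ferromagnet in ref. [15]. A linear map on multiaffine polynomials preserves stability if its image of $\prod_i(x_i+y_i)$ is stable [16]. For $1+a\Pi_{ij}$ with $a\ge0$, the nontrivial factor of this image is

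$$
(x_i+y_i)(x_j+y_j)+\tfrac a2(x_i+x_j)(y_i+y_j).
$$

Its Hessian has eigenvalues $2+a,\,0,\,-a,\,-2$. A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable [17]. Applying $e^{-s\mathcal H}$ to a monomial and letting $s\to\infty$ proves the claim, again by Trotter and Hurwitz.

Let $\mu$ be the probability distribution proportional to $\psi$. For a distribution on $k$-element sets with stable generating polynomial, consider the walk that deletes a uniformly chosen element and resamples it according to $\mu$. This walk has spectral gap at least $1/k$ [18]. Its probability flow between two sets is at most $\min[\mu(X'),\mu(X'')]/k$. Hence every family $\mathcal A$ of sets obeys

$$
\mu(\mathcal A)\,\mu(\mathcal A^c)\le\sum\min[\mu(X'),\mu(X'')],\tag{20}
$$

where the sum runs over $X'\in\mathcal A$ and $X''\notin\mathcal A$ differing by one exchange of any range.

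Let $X_*$ maximize $\psi$, fix $X$, and put $\gamma=n^{-2}4^{-n}$. Let $\mathcal A$ consist of the sets reachable from $X$ by exchanges along which $\psi\ge\gamma\psi(X)$. If $X_*\notin\mathcal A$, the left side of eq. (20) is at least $2^{-n}\mu(X)$. The right side is less than $n^22^n\gamma\mu(X)=2^{-n}\mu(X)$. Thus $X_*\in\mathcal A$.

Each exchange can be carried out by fewer than $n$ nearest-neighbor hops, by shifting the down spins along a connecting path. Put $J_-=\min(J_\parallel,J_\perp)$. The eigenvalue equation shows that one hop multiplies $\psi$ by at least $\eta=J_-/(2nJ)$. After erasing loops, $X$ is joined to $X_*$ by at most $2^n$ hops, along which $\psi\ge\gamma\eta^n\psi(X)$.

Write the normalized first excited state as $f\psi$. Then

$$
\Delta=\tfrac12\sum_{\text{hops }\{X',X''\}}J_e\,\psi(X')\psi(X'')\,[f(X')-f(X'')]^2 .
$$

Orthogonality to $\psi$ gives $\sum_X\psi(X)^2[f(X)-f(X_*)]^2\ge1$, so some $X$ contributes at least $2^{-n}$ to this sum. The Cauchy–Schwarz inequality along its path gives

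$$
\Delta\ge\tfrac12J_-\,4^{-n}\gamma^2\eta^{2n}\ge J(An)^{-2n},\tag{21}
$$

where $A$ depends only on $J_\perp/J_\parallel$.

Let $n_T$ be the largest $n$ with $(An)^{2n}\le\sqrt{J/T}$, so that $n_T\sim\ln(J/T)/[4\ln\ln(J/T)]$. Fragments with $n\le n_T$ have relative weight at most $2^ne^{-\sqrt{J/T}}$ outside their ground multiplet. Their contribution to eq. (19) is smaller than any power of $T$. The larger fragments contribute $O\big(\sum_{n>n_T}n^2(1-z^2)^{n/2}\big)$. This proves eq. (19).

In summary, the dilute estimate of ref. [2] for independent vacancies is replaced by the exact formula (17), valid at every concentration and for all antiferromagnetic couplings, with the error bound (19). For connected systems, eq. (5) establishes the random-walk Curie law uniformly in the system size, in a molecular field that may tend to zero with the temperature. At the molecular-field level, therefore, ordering between ladders preserves the Curie term. For independent vacancies it changes the coefficient from eq. (17) to $z(1-z)/12$, so the limits $h\to0$ and $T\to0$ do not commute. We expect them to commute for connected ladders, which would extend eq. (11) to $h=0$, but this remains unproved.

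**References**

1. E. Dagotto and T. M. Rice: Science **271** (1996) 618.
2. M. Sigrist and A. Furusaki: J. Phys. Soc. Jpn. **65** (1996) 2385.
3. E. Westerberg, A. Furusaki, M. Sigrist and P. A. Lee: Phys. Rev. Lett. **75** (1995) 4302; Phys. Rev. B **55** (1997) 12578.
4. E. Yusuf and K. Yang: cond-mat/0208458.
5. B. Frischmuth and M. Sigrist: cond-mat/9702215; B. Frischmuth, M. Sigrist, B. Ammon and M. Troyer: cond-mat/9808027.
6. M. Fava, J. L. Jacobsen and A. Nahum: arXiv:2312.13452.
7. S. Li, H. Shao and A. W. Sandvik: arXiv:2408.12911.
8. A. Lavarélo, G. Roux and N. Laflorencie: Phys. Rev. B **88** (2013) 134420; arXiv:1307.6613.
9. E. Lieb and D. Mattis: J. Math. Phys. **3** (1962) 749.
10. S. Sachdev, C. Buragohain and M. Vojta: Science **286** (1999) 2479; F. Anfuso and S. Eggert: cond-mat/0511001.
11. S. Bravyi, D. Gosset, Y. Liu and B. Wong: arXiv:2607.14401.
12. C. Rayudu and J. Takahashi: arXiv:2607.10765.
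13. T. Asano: J. Phys. Soc. Jpn. **29** (1970) 350; M. Suzuki and M. E. Fisher: J. Math. Phys. **12** (1971) 235.
14. J. Borcea, P. Brändén and T. M. Liggett: J. Amer. Math. Soc. **22** (2009) 521.
15. OpenAI: *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.
16. J. Borcea and P. Brändén: Invent. Math. **177** (2009) 541.
17. Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner: Adv. Appl. Math. **32** (2004) 88.
18. N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant: Ann. of Math. **199** (2024) 259. The theorem is stated for strongly log-concave polynomials, which include homogeneous stable polynomials with nonnegative coefficients.
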